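# Dressed-particle digitization of a $\phi^4$ scalar field theory with polylogarithmic cost in the volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We digitize lattice $\phi^4$ theory by listing the excitations above its interacting vacuum. In any dimension, and at any coupling in the massive symmetric phase, we prove that all states of energy at most $E$ can be stored in $\tilde O(E)$ qubits and evolved for a time $t\ge1$ with $\tilde O(E^4t)$ gates. The hidden factors are only polylogarithmic in the volume, energy, time and inverse error. The qubit count is optimal up to these factors. We also give circuits for preparing wavepackets and measuring scattering amplitudes.

## I. Introduction

A collision of a few particles takes place in a nearly empty volume, yet quantum algorithms for scattering pay for all of it. Since the work of Jordan, Lee and Preskill [1], most have assigned a register to each of the $\mathcal V$ lattice sites or momentum modes [2].

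The strongest rigorous results for $\phi^4$ theory are those of Lemm and Siebert [3] and of Shang, Kim and Kuwahara [4], both built on the block decomposition of Ref. [5]. They use $\tilde O(\mathcal V)$ qubits and $\tilde O(\mathcal V\,\mathrm{poly}(t))$ gates, or $\tilde O(\mathcal Vt)$ gates for stationary inputs [4]. Restricting to the causal region of a collision replaces $\mathcal V$ by a power of the time and the wavepacket size. General algorithms for low-energy states [6] also act on the whole lattice.

Barata, Mueller, Tarasov and Venugopalan [7] proposed storing the particles instead, in $M$ registers of $O(\log\mathcal V)$ qubits. Related compact encodings appear in Refs. [8]. This proposal leaves two problems.

First, each Trotter step costs $O(M^4\mathcal V\,\mathrm{poly}\log\mathcal V)$ gates. Second, the error from the cutoff $M$ is not bounded, and it cannot be expected to stay small at large volume. The registers count free quanta, and already at first order the vacuum acquires a four-particle component of squared norm proportional to $\lambda^2\mathcal V$.

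We solve both problems by changing what the registers count. A quasi-local unitary maps the empty list to the interacting vacuum, and the registers record departures from that vacuum. The main new step is a non-perturbative bound on the number of such departures in terms of the energy. The unitary is only ever applied near an occupied site, so no step of the algorithm scans the lattice.

Dressed particles are an old idea [9] and have recently been used in quantum simulation [10]. We take quasi-adiabatic continuation from Refs. [11] and filtered energy densities from Refs. [12]. Bounds related to our number bound are known for weak perturbations of decoupled or commuting models [13]. To reach all couplings, we adapt to the vacuum wavefunction the use that Bauerschmidt and Dagallier [14] made of the Ding–Song–Sun inequality [15]. To our knowledge, no earlier algorithm for this theory has controlled error and a cost polylogarithmic in the volume.

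Section II states the result, Section III constructs the encoding, and Section IV gives the circuits. Section V compares costs and lists the limitations. The estimates are proved in Appendices A–E.

## II. Scattering at Bounded Energy

Let $\Lambda$ be a periodic lattice with $\mathcal V=N_s^d$ sites, $N_s\ge3$. In lattice units, with the nearest-neighbor gradient, the Hamiltonian is $H=H(1)$, where

$$
H(s)=\sum_xh_x-s\sum_{\langle xy\rangle}\phi_x\phi_y-E_0(s),\qquad h_x=\frac{\pi_x^2}2+\frac{m^2+2d}2\phi_x^2+\frac\lambda{4!}\phi_x^4 .\tag{1}
$$

Here $0\le s\le1$, $\lambda>0$ and $m^2\in\mathbb R$. The constant $E_0(s)$ sets the ground state energy to zero. The ground state $\Omega_s$ is unique and positive, and $\Omega=\Omega_1$ is the vacuum.

Our one physical assumption is that **$H$ has a spectral gap of at least $\Delta>0$, independent of $\mathcal V$.** This defines the massive symmetric phase. For $m^2>0$ it holds at every $\lambda$ with $\Delta=m$ [16]. Negative $m^2$ above the critical value is also allowed.

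The constants $C,c>0$ depend only on $d,m^2,\lambda,\Delta$. For an energy $E\ge1$, a maximal time $T\ge1$ and an error $0<\varepsilon<1/2$, the symbol $\tilde O$ hides such a constant times a power of $\log(\mathcal VET/\varepsilon)$. The power depends only on $d$.

We count one- and two-qubit gates with arbitrary connectivity, and take the couplings to be efficiently computable. A block encoding of $X$ with normalization $\mathfrak n$ is a unitary whose block with ancillas in $|0\rangle$ is $X/\mathfrak n$.

Let $P_E$ project onto energies at most $E$, and write $\phi(f)=\sum_xf(x)\phi_x$. Fix a standard bump function $0\le\chi\le1$ that equals one on $[-1,1]$, vanishes outside $[-2,2]$, and has Fourier transform $O(e^{-c\sqrt{|\tau|}})$. Set

$$F_t(H)=e^{-iHt}\chi(H/E).$$

**Theorem.** *There are a subspace $\mathcal R$ of $\tilde O(E)$ qubits, an isometry $\mathcal I:\mathcal R\to L^2(\mathbb R^\Lambda)$ and a Hamiltonian $H_{\rm reg}$ on $\mathcal R$ with the following properties for $|t|\le T$.*

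*(i) A computational basis state $|{\rm vac}\rangle$ satisfies $\|\mathcal I|{\rm vac}\rangle-\Omega\|\le\varepsilon$, and*

$$\|F_t(H)-\mathcal I\,F_t(H_{\rm reg})\,\mathcal I^\dagger\|\le\varepsilon.\tag{2}$$

*(ii) To error $\varepsilon$, one can implement $e^{-iH_{\rm reg}t}$, and block encode $F_t(H_{\rm reg})$ with normalization $O(1)$, using $\tilde O(E^4(1+|t|))$ gates.*

*(iii) For $\|f\|_2=1$, one can block encode $\mathcal I^\dagger\phi(f)\mathcal I$ to error $\varepsilon$ with normalization $\tilde O(E)$. This takes $\tilde O(E)$ gates and $O(1)$ controlled uses of a circuit preparing $|f\rangle=\sum_xf(x)|x\rangle$ or of its transpose.*

*All circuits use $\tilde O(E)$ qubits including ancillas. They are generated classically in time $\mathrm{poly}(E,T,\log(\mathcal V/\varepsilon))$.*

Using Eq. (2) at times $t$ and $0$, every normalized $\psi$ in the range of $P_E$ obeys

$$\|e^{-iHt}\psi-\mathcal I e^{-iH_{\rm reg}t}\mathcal I^\dagger\psi\|\le2\varepsilon .$$

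The comparison is with the untruncated Hamiltonian (1), and it includes inelastic processes.

## III. Dressed-Particle Strategy

We use one small parameter, $\eta=(\varepsilon/\mathcal VET)^p$. An error is *negligible* if it is at most $\eta^c\,\mathrm{poly}(\mathcal V,E,T,\log\eta^{-1})$, with $c$ and the polynomial independent of $p$. We write $X\approx Y$ if $\|X-Y\|$ is negligible. For a sufficiently large constant $p$, all negligible errors below add up to less than $\varepsilon$.

### A. Occupation cutoff

Let $n_x=(\pi_x^2+\phi_x^2-1)/2$. Let $\Pi_K$ project onto the states with $n_x\le K$ at every site, and let $H_K=\Pi_KH\Pi_K$ act on its range. Appendix B proves

$$n_x\le C(1+H),\qquad \|\mathbf 1_{n_x>k}P_E\|\le e^{C\sqrt E-c\sqrt k}.\tag{3}$$

These bounds also hold with $H(s)$ or $H_K$ in place of $H$. We choose $K=C(E+\log^2\eta^{-1})=\tilde O(E)$.

### B. Dressing transformation

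Let $|{\rm vac}\rangle$ be the state with all $n_x=0$. Define $q_x=\mathbf 1_{n_x\ge1}$ and the number of occupied sites $N=\sum_xq_x$.

Let $B_x$ be the ball of radius $R$ about $x$, containing $b$ sites. Let $Q_x$ project onto the configurations with an occupied site in $B_x$. Then $\sum_xQ_x\le bN$.

**Lemma 1.** *There are $K_0=O(\log^2\eta^{-1})$, $R=\mathrm{poly}\log\eta^{-1}$, a unitary $U$, and unitaries $U_x$ supported on $B_x$, such that the following holds for $K_0\le K=\tilde O(E)$.*

*(a) $U$ and $U_x$ commute with $\Pi_K$, and $U|{\rm vac}\rangle\approx\Omega$.*

*(b) If $O$ acts on site $x$ and $\|O\|\le1$, then $U^\dagger OU\approx U_x^\dagger OU_x$ and $UOU^\dagger\approx U_xOU_x^\dagger$.*

*(c) On the range of $\Pi_K$,*

$$U^\dagger H_KU\approx H_{\rm dr}=\sum_xg_x,\qquad g_x=Q_xg_xQ_x,\qquad\|g_x\|\le J=CK^2,\tag{4}$$

*where $g_x$ is Hermitian and supported on $B_x$.*

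*(d) The operators $U_x$ and $g_x$ are translates of $U_0$ and $g_0$. They have block encodings with negligible error, $\tilde O(K)$ gates, and normalizations $O(1)$ and $\tilde O(K^2)$, respectively.*

The proof is in Appendix C. The identity $g_x=Q_xg_xQ_x$ says that the dressed Hamiltonian does nothing in empty space.

### C. Number–energy bound

The gap tells us that an excited state has energy at least $\Delta$. We need the stronger fact that many local excitations cost proportionally more energy, however they are arranged. Appendix D proves it on the untruncated Hilbert space.

**Lemma 2.** *Let $0<\delta<1/2$. For each $x$, let $A_x$ be supported on $B_x$, with $\|A_x\|\le1$ and $\|A_x\Omega\|\le\delta$. Then, as quadratic forms,*

$$\sum_xA_x^\dagger A_x\le C\big(R+\log(\mathcal V/\delta)\big)^dH+C\mathcal V\delta^2(1+H).\tag{5}$$

Apply this to the projectors $A_x=U_xq_xU_x^\dagger\approx Uq_xU^\dagger$. Lemma 1(a) gives $A_x\Omega\approx0$, so $UNU^\dagger\le\alpha H+1$ for some $1\le\alpha=\tilde O(1)$. Compressing to the range of $\Pi_K$ and using Eq. (4), we obtain

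$$N\le\alpha H_{\rm dr}+2 .\tag{6}$$

### D. Particle registers

Let $\mathcal R$ be spanned by the configurations with all $n_x\le K$ and $N\le M$, where

$$M=\Big\lceil b+4\alpha(E+1)+(2\alpha Jb^3)^{1/2}\log\eta^{-1}\Big\rceil=\tilde O(E).\tag{7}$$

We store a configuration as the sorted list of its pairs $(x,n_x)$ with $n_x\ge1$, padded with empty entries to length $M+b$. This takes $O((M+b)\log(\mathcal VK))=\tilde O(E)$ qubits. Since the list is unique, no Bose symmetrization is needed.

With $\Pi^M$ the projector onto $N\le M$, we define

$$\mathcal I=U|_{\mathcal R},\qquad H_{\rm reg}=\Pi^MH_{\rm dr}\Pi^M .$$

Appendix E derives Eq. (2) from Eqs. (3), (4) and (6). Together with Lemma 1(a), this proves part (i) of the theorem.

The qubit count cannot be reduced by more than polylogarithmic factors. Apply Lemma 1 with $K=K_0$ and $\eta$ a fixed inverse power of $\mathcal V$. Then $H_{\rm dr}\le JbN$ with $Jb=\mathrm{poly}\log\mathcal V$. By the min-max principle, $H$ has at least $\binom{\mathcal V}k$ eigenvalues not exceeding $Jbk+1$. For $k\le\mathcal V/2$ this number is at least $2^k$. Any faithful encoding of the range of $P_E$, with $E\le\mathcal V$, therefore needs at least $\lfloor(E-1)/\mathrm{poly}\log\mathcal V\rfloor$ qubits.

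## IV. Quantum algorithm

All circuits are built from two subroutines.

*Acting on a ball.* Consider the map that exchanges the occupation of a site $y$ in the list with the content of a separate register, and does nothing if the list would overflow. A classical circuit of size $\tilde O(M)$ computes it by comparing $y$ with each entry and shifting the list. The map is its own inverse, so Bennett's method [17] implements it reversibly and in place at the same cost.

With $b$ exchanges we move the contents of $B_x$ into a patch of $b$ registers. We apply a local circuit to the patch, move the contents back, and check that $N\le M$. The list never holds more than $M+b$ occupied entries. A block encoding of a local operator $O_0$ thus gives one of

$$\mathrm{SEL}(O)=\sum_x|x\rangle\langle x|\otimes\Pi^MO_x\Pi^M,$$

with the same normalization and $\tilde O(M)$ further gates.

*Finding the occupied balls.* Prepare a uniform superposition of an index $i\le M$ and a displacement $u\in B_0$. Compute $x=x_i+u$, where $x_i$ is the site in entry $i$. Flag success if entry $i$ is nonempty and is the first entry lying in $B_x$. On success, $(i,u)$ is determined by $x$ and the list, so it can be erased. With $\tilde O(M)$ gates, this block encodes

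$$\mathsf S=\frac1{\sqrt{Mb}}\sum_x|x\rangle\otimes Q_x .$$

### A. Initial State Preparation

The interacting vacuum is the empty list and requires no gates. To add particles, set $o_x=U_x^\dagger\Pi_K\phi_x\Pi_KU_x$, which has a block encoding with normalization $O(\sqrt K)$.

The symmetry $\phi\to-\phi$ gives $\langle\Omega|\Pi_K\phi_x\Pi_K|\Omega\rangle=0$. Hence $(1-Q_x)o_x(1-Q_x)\approx0$ by Lemma 1, and

$$
\begin{aligned}
\mathcal I^\dagger\phi(f)\mathcal I&\approx\Pi^M\sum_xf(x)\big[Q_xo_x+(1-Q_x)o_xQ_x\big]\Pi^M\\
&=\sqrt{Mb}\,\Big[\mathsf S^\dagger\,\mathrm{SEL}(o)\,|f\rangle+\langle\bar f|\,\mathrm{SEL}\big((1-Q)o\big)\,\mathsf S\Big].
\end{aligned}
$$

The normalization is $\tilde O(\sqrt{MK})=\tilde O(E)$, which proves part (iii). It does not depend on the spatial extent of $f$. For Gaussian wavepackets of any width and momentum, $|f\rangle$ takes $\tilde O(1)$ gates [18].

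For fixed $n$, consider the states

$$\Psi=F_{t_n}(H)\phi(f_n)\cdots F_{t_1}(H)\phi(f_1)\Omega .\tag{8}$$

Replace each factor by its register version to obtain $\Psi_{\rm reg}$. Equation (3) gives $\|F_t(H)\phi(f)\|\le C\sqrt{\mathcal VE}$, and $\|\phi(f)\mathcal I\|\le C\sqrt{\mathcal VK}$. A telescoping sum then shows $\Psi\approx\mathcal I\Psi_{\rm reg}$. Amplitude amplification [19] prepares the normalized state with $\tilde O(E^n)/\|\Psi\|$ repetitions.

This covers the usual Haag–Ruelle creation operators [20],

$$\mathfrak a^\dagger(f)=\int d\tau\,w(\tau)\,e^{iH\tau}\phi(f)e^{-iH\tau},\qquad\int d\tau\,w(\tau)e^{i\omega\tau}=\chi\Big(\frac{\omega-\omega_0}\sigma\Big),$$

with a fixed window around the particle energy $\omega_0>0$. Each such operator raises the energy by at most $\omega_0+2\sigma$. If $E\ge n(\omega_0+2\sigma)$, inserting the cutoffs $\chi(H/E)$ leaves $\mathfrak a^\dagger(f_n)\cdots\mathfrak a^\dagger(f_1)\Omega$ unchanged.

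This state is therefore an integral of states (8). We cut the integrals at $|\tau|=\tilde O(1)$ and implement them as linear combinations of block encodings.

### B. Time Evolution

Since $g_x=Q_xg_xQ_x$, we have exactly

$$H_{\rm reg}=Mb\;\mathsf S^\dagger\,\mathrm{SEL}(g)\,\mathsf S .$$

This is a block encoding with normalization $\mathfrak n=\tilde O(MK^2)=\tilde O(E^3)$ and $\tilde O(M+K)=\tilde O(E)$ gates. Quantum signal processing implements $e^{-iH_{\rm reg}t}$ to error $\eta$ with $O(\mathfrak n|t|+\log\eta^{-1})$ calls to it [21]. The total is $\tilde O(E^4(1+|t|))$ gates.

For the filter, expand $\chi(\cdot/E)$ in a Fourier series on an interval containing $[-\mathfrak n,\mathfrak n]$ and $[-2E,2E]$. The coefficients have bounded $\ell^1$ norm. Up to negligible error, only $\tilde O(E^2)$ terms with evolution times $\tilde O(1)$ contribute. Their linear combination block encodes $\chi(H_{\rm reg}/E)$ within the same gate bound. This proves part (ii).

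The classical preprocessing consists of diagonalizing one single-site matrix and computing filter coefficients and signal-processing phases. It needs no information about the vacuum beyond the bound $\Delta$.

### C. Measurement

Reading the list samples the commuting projectors $Uq_xU^\dagger$. Up to negligible error, each is supported on $B_x$ and gives zero in the vacuum. The readout is thus a record of localized detector clicks.

Amplitude estimation [19] gives the overlap of two states of the form (8). With $n$ fields in all and total evolution time $t$, additive error $\varepsilon$ costs $\tilde O(E^{n+4}(1+t)/\varepsilon)$ gates. For a fixed number of Haag–Ruelle wavepackets, a finite-time scattering amplitude costs $\tilde O((1+t)/\varepsilon)$ gates on $\tilde O(1)$ qubits.

### D. Renormalization

In Ref. [7] the couplings are retuned as $M$ changes. Here $M$, $K$ and $R$ control only the accuracy, and Eq. (2) holds with the original couplings.

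Removing the lattice spacing still requires tuning toward the critical point. The theorem applies at every point of such a trajectory in the symmetric phase, but its constants are not uniform along it. In particular, our bound on the Poincaré constant in Appendix A is exponential in a power of $1/\Delta$. For $m^2>0$ it can be replaced by $1/(2m)$ [16]. We do not claim an efficient continuum limit.

## V. Summary and Outlook

Counting excitations above the interacting vacuum makes the cost of simulation depend on the energy, with only polylogarithmic dependence on the volume. Table I compares the result with earlier algorithms.

| Algorithm | Qubits | Gates for time $t\ge1$ | Error guarantee |
|---|---|---|---|
| Free-particle registers [7] | $O(M\log\mathcal V)$ | $\tilde O(M^4\mathcal V)$ per Trotter step | none for the cutoff $M$ |
| Site registers [3,4] | $\tilde O(\mathcal V)$ | $\tilde O(\mathcal V\,\mathrm{poly}(t))$ | bounded local occupations or energy moments |
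| Site registers [4] | $\tilde O(\mathcal V)$ | $\tilde O(\mathcal Vt)$ | stationary inputs with bounded moments |
| Dressed-particle registers | $\tilde O(E)$ | $\tilde O(E^4t)$ | all states of energy at most $E$, gapped $H$ |

*Table I. Costs of time evolution in lattice $\phi^4$ theory.*

At fixed collision energy, the dependence of both qubits and gates on the volume improves exponentially. The algorithms of Refs. [3,4] need no gap and remain preferable at finite energy density.

The result is asymptotic, and we have not optimized the powers of the logarithm. Our preparation of $n$ wavepackets is efficient only for fixed $n$. A register of $\tilde O(E)$ qubits can also be simulated classically with overhead $2^{\tilde O(E)}$, so an exponential quantum advantage requires growing energy.

Extending Lemma 2 to broken phases, fermions or gauge fields is open, since its proof uses ferromagnetic correlation inequalities.

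## References

[1] S. P. Jordan, K. S. M. Lee and J. Preskill, Science 336, 1130 (2012).

[2] A. Hardy et al., arXiv:2407.13819; Q.-H. Cao et al., arXiv:2604.26226.

[3] M. Lemm and O. Siebert, arXiv:2611.41799.

[4] C. Shang, D. Kim and T. Kuwahara, arXiv:2612.09592.

[5] J. Haah, M. B. Hastings, R. Kothari and G. H. Low, arXiv:1801.03922.

[6] B. Şahinoğlu and R. D. Somma, arXiv:2006.02660; A. Zlokapa and R. D. Somma, arXiv:2404.03644.

[7] J. Barata, N. Mueller, A. Tarasov and R. Venugopalan, arXiv:2012.00020.

[8] M. Kreshchuk et al., arXiv:2002.04016; W. M. Kirby et al., arXiv:2105.10941.

[9] O. W. Greenberg and S. S. Schweber, Nuovo Cimento 8, 378 (1958); S. D. Głazek and K. G. Wilson, Phys. Rev. D 48, 5863 (1993).

[10] C. M. Gustin et al., arXiv:2508.14837; M. Morgavi et al., arXiv:2604.16210; Q. Wang et al., arXiv:2610.28453.

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B 72, 045141 (2005); T. J. Osborne, Phys. Rev. A 75, 032321 (2007).

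[12] M. B. Hastings, arXiv:cond-mat/0508554; A. Kitaev, Ann. Phys. 321, 2 (2006), Appendix D.

[13] S. Bravyi and M. B. Hastings, Commun. Math. Phys. 307, 609 (2011); S. Del Vecchio, J. Fröhlich and A. Pizzo, arXiv:2108.13907.

[14] R. Bauerschmidt and B. Dagallier, arXiv:2202.02295.

[15] J. Ding, J. Song and R. Sun, arXiv:2107.09243.

[16] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. 22, 366 (1976).

[17] C. H. Bennett, IBM J. Res. Dev. 17, 525 (1973).

[18] A. Kitaev and W. A. Webb, arXiv:0801.0342.

[19] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. 305, 53 (2002).

[20] S. Bachmann, W. Dybalski and P. Naaijkens, Ann. Henri Poincaré 17, 1737 (2016); M. Turco et al., arXiv:2305.07692.

[21] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, arXiv:1806.01838.

[22] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[23] B. Simon, Commun. Math. Phys. 77, 111 (1980); D. Brydges, J. Fröhlich and T. Spencer, ibid. 83, 123 (1982).

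[24] B. Simon, Commun. Math. Phys. 31, 127 (1973); C. M. Newman, ibid. 74, 119 (1980).

[25] R. Eldan, Geom. Funct. Anal. 23, 532 (2013); Y. Chen and R. Eldan, arXiv:2203.04163.

[26] J. M. Combes and L. Thomas, Commun. Math. Phys. 34, 251 (1973).

[27] D. Kim and T. Kuwahara, arXiv:2411.02157.

[28] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. 60, 061101 (2019).

[29] G. H. Low and N. Wiebe, arXiv:1805.00675.

## Appendix A: Details of the vacuum measure

Let $\mu=\Omega^2$. For $B\subset\Lambda$, let $\nu$ be $\mu$ conditioned on arbitrary field values outside $B$. Write $\kappa_{xy}=Ce^{-|x-y|/\xi}$, with $|x-y|$ the graph distance, and $\kappa=\sum_y\kappa_{xy}$.

**Lemma 3.** *There are $C$ and $\xi$, independent of $\Lambda$, $B$ and the conditioning, such that:*

*(a) $H(s)$ has gap at least $\Delta$ for $0\le s\le1$.*

*(b) $0\le\mathrm{Cov}(\phi_x,\phi_y)\le\kappa_{xy}$ in every probability measure proportional to $e^{-t|\phi|^2/2+h\cdot\phi}\nu$, with $t\ge0$ and $h\in\mathbb R^B$.*

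*(c) $\partial_x\partial_y\log\mu\le\kappa_{xy}$ for all $x,y$, and $\partial_x\partial_y\log\mu\ge0$ for $x\ne y$.*

*(d) $\mathrm{Var}_\nu f\le C\int|\nabla_Bf|^2d\nu$.*

*Setup.* Discretize Euclidean time with step $a$, where $1/a$ is an integer, and period $\beta$. The measure on the sites $u=(x,\tau)$ is proportional to

$$\exp\Big[-\tfrac12(\phi,\mathsf L\phi)-\frac{a\lambda}{4!}\sum_u\phi_u^4\Big].$$

Here $\mathsf L_{uu}=2/a+a(m^2+2d)$. The off-diagonal entries are $-1/a$ for temporal neighbors and $-sa$ for spatial neighbors.

For fixed $\Lambda$, take $a\to0$ and then $\beta\to\infty$. The correlation functions converge to those of $\Omega_s$, and the density at $\tau=0$ converges to $\Omega_s^2$ in $L^1$ [22]. Let $G(u,v)=\langle\phi_u\phi_v\rangle$. We use four known inequalities for ferromagnetic $\phi^4$ measures.

- **Griffiths** [22]. In zero external field, moments are nonnegative. The function $G$ increases with $s$, and decreases when mass is added or sites are pinned to zero.
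- **Ding–Song–Sun** ([15], in the $\phi^4$ form of Section 2 of Ref. [14]). In any external field, $0\le\mathrm{Cov}(\phi_u,\phi_v)\le\langle\phi_u\phi_v\rangle_{\text{zero field}}$.
- **Simon** [23]. If $u\in Z$ and $v\notin Z$, then $G(u,v)\le\sum_{w\in Z,\,w'\notin Z}G(u,w)|\mathsf L_{ww'}|G(w',v)$.
- **FKG** [24]. If the mixed second derivatives of the log-density are nonnegative, then

$$|\mathrm{Cov}(f,f')|\le\sum_{u,v}\mathrm{Lip}_u(f)\,\mathrm{Lip}_v(f')\,\mathrm{Cov}(\phi_u,\phi_v).\tag{A1}$$

Here $\mathrm{Lip}_u$ is the Lipschitz constant in $\phi_u$. Equation (A1) follows by applying FKG to the increasing functions $\sum_u\mathrm{Lip}_u(f)\phi_u\pm f$ and their analogues for $f'$.

*Proof of (a).* Let $f$ be real and Lipschitz, with mean zero in $\Omega_s$. Equation (A1) and the Griffiths inequality give

$$\langle f\Omega_s|e^{-\tau H(s)}|f\Omega_s\rangle\le\max_z\mathrm{Lip}_z(f)^2\sum_{x,y}\langle\Omega|\phi_xe^{-\tau H}\phi_y|\Omega\rangle=O(e^{-\Delta\tau})$$

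at fixed $\Lambda$ and $f$. Such vectors span a dense subspace of the complement of $\Omega_s$, which proves (a).

*Proof of (b).* Set $s=1$. For real $f$, the sum rule $\langle\Omega|\phi(f)H\phi(f)|\Omega\rangle=\|f\|_2^2/2$ and the gap imply

$$\langle\phi_x^2\rangle\le\frac1{2\Delta},\qquad\sum_x\int_{\mathbb R}d\tau\,\langle\phi_x(\tau)\phi_0(0)\rangle\le\frac1{\Delta^2}.$$

Close enough to the limit, therefore, $G\le1/\Delta$ and $a\sum_uG(0,u)\le2/\Delta^2$. Some integer $r\le8d/\Delta^2$ then satisfies

$$a\sum_{|x|=r}\sum_\tau G(0,(x,\tau))\le\frac1{4d}.$$

Apply the Simon inequality to the cylinder $|x|\le r$. For $k>r$, it shows that the maximum of $G$ at spatial distance at least $k$ is at most half its maximum at distance at least $k-r-1$. Thus, at all times,

$$G((x,\tau),(y,\tau'))\le Ce^{-|x-y|/\xi}.\tag{A2}$$

Conditioning and tilting amount to pinning sites to zero, adding mass and adding an external field. The Ding–Song–Sun and Griffiths inequalities and Eq. (A2) now give (b) for the discretized measure.

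*Proof of (c).* Let $\mu^a$ be the discretized density at $\tau=0$. Differentiation gives

$$\partial_x\partial_y\log\mu^a=-\mathsf L_{(x,0)(y,0)}-\delta_{xy}\frac{a\lambda\phi_x^2}2+\frac1{a^2}\sum_{\tau,\tau'=\pm a}\mathrm{Cov}(\phi_{x,\tau},\phi_{y,\tau'}),\tag{A3}$$

where the covariance is conditioned on the slice $\tau=0$. For $x\ne y$, every term is nonnegative.

The covariance is at most $G^\circ\le G$, the two-point function with the slice pinned to zero. Off the slice, integration by parts gives

$$(\mathsf LG^\circ)(u,v)=\delta_{uv}-\frac{a\lambda}6\langle\phi_u^3\phi_v\rangle^\circ\le\delta_{uv}.$$

We need a boundary estimate. Suppose that $g\ge0$ vanishes on the slice and satisfies $\mathsf Lg\le\rho$ off it, with $\rho\ge0$. Suppose also that $g\le g_*$ on the world lines of $x$ and its neighbors. Along the world line of $x$,

$$\frac{2g(\tau)-g(\tau+a)-g(\tau-a)}a\le\rho(x,\tau)+Cag_* .$$

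The Dirichlet Green function of this difference operator on $[0,1]$ is $\tau(1-\tau')$ for $\tau\le\tau'$. Applying the maximum principle on $[0,1]$ and on $[-1,0]$ yields

$$\frac{g(x,a)+g(x,-a)}a\le Cg_*+\sum_{\tau\ne0}\rho(x,\tau).\tag{A4}$$

First apply Eq. (A4) at the site $y$ to $G^\circ(\cdot,v)$, with $v=(z,\tau)$. By Eq. (A2),

$$g^y(v):=\frac{G^\circ((y,a),v)+G^\circ((y,-a),v)}a\le Ce^{-|y-z|/\xi}.$$

Then apply it at $x$ to $g^y$, whose source is $\rho=(\delta_{(y,a)}+\delta_{(y,-a)})/a$. The last term of Eq. (A3) is therefore at most $Ce^{-|x-y|/\xi}+2\delta_{xy}/a$. The singular part cancels the $2/a$ in $\mathsf L_{uu}$, which proves (c) for $\mu^a$.

*Passage to the limit.* By $L^1$ convergence, the second differences of $\log\mu^a$ converge almost everywhere along a subsequence. So do the tilted conditional moments for $t>0$. The limiting density is smooth, positive and rapidly decreasing. The bounds (b) and (c) therefore hold everywhere, and at $t=0$, by continuity.

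*Proof of (d).* We use stochastic localization [25], which parallels the Polchinski flow of Ref. [14]. It provides a martingale of probability measures $\nu_t\propto e^{-t|\phi|^2/2+h_t\cdot\phi}\nu$, with $\nu_0=\nu$, such that

$$\frac d{dt}\mathbb E\,\mathrm{Var}_{\nu_t}f=-\mathbb E\,|\mathrm{Cov}_{\nu_t}(f,\phi)|^2 .$$

By (b), the covariance matrix of $\nu_t$ has norm at most $\kappa$. The right side is therefore at least $-\kappa\,\mathbb E\,\mathrm{Var}_{\nu_t}f$.

By (c), the Hessian of $-\log\nu_t$ is at least $t-\kappa$. At $t=\kappa+1$, the Brascamp–Lieb inequality [16] gives $\mathrm{Var}_{\nu_t}f\le\int|\nabla f|^2d\nu_t$. Averaging proves (d) with constant $e^{\kappa(\kappa+1)}$. ∎

## Appendix B: Details of the occupation cutoff

*Local energy.* As a trial state, take the even ground state of $h_x$ times the ground state of the system with $x$ deleted. This gives

$$H(s)\ge h_x-C-s\phi_x\sum_{y\sim x}\phi_y .$$

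Since $\lambda>0$, we have $\phi_y^2\le h_y/(4d)+C$. In a normalized state with $X=\max_y\langle h_y\rangle$, it follows that $X\le\langle H(s)\rangle+C+X/2$. Hence $h_x\le2H(s)+C$, which implies the first bound in Eq. (3).

For the tails we use exponential weights in the manner of Combes and Thomas [26]. Related occupation bounds appear in Refs. [3,4,27]. Write $\mathrm{Re}\,X=(X+X^\dagger)/2$.

**Lemma 4.** *Let $H'$ be bounded below, with spectral projectors $P'_E$. Let $w$ be bounded and Hermitian, with $e^{\theta w}$ preserving the form domain of $H'$. If $\gamma>0$ and*

$$\mathrm{Re}(e^{\theta w}H'e^{-\theta w})\ge\gamma w-\Gamma\qquad(0\le\theta\le1),$$

*then $\|e^wP'_E\|\le e^{(E+\Gamma)/\gamma}$. The same holds for the compression of $H'$ by a projector that commutes with $w$.*

*Proof.* For $u(\tau)=e^{\gamma\tau w}e^{-\tau H'}\psi$ and $0\le\tau\le1/\gamma$, the hypothesis gives $\partial_\tau\|u\|^2\le2\Gamma\|u\|^2$. Thus $\|e^we^{-H'/\gamma}\|\le e^{\Gamma/\gamma}$. Multiply on the right by $e^{H'/\gamma}P'_E$. The hypothesis is preserved under compression. ∎

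Take $w=\theta_0\sqrt{\min(n_x,\bar n)}$, with $\theta_0$ a small constant and $\bar n$ finite. In $\mathrm{Re}(e^{\theta w}H(s)e^{-\theta w})-H(s)$, the matrix element from $n_x=n$ to $n+k$ is that of $H(s)$ multiplied by

$$\cosh\big(\theta[w(n+k)-w(n)]\big)-1\le\frac{C\theta_0^2}{n+1}.$$

Only $|k|\le4$ occurs. The elements of $h_x$ are $O((n+1)^2)$. Those of the bonds are $O(\sqrt{n+1})$ times $\sum_{y\sim x}\phi_y$. As a form, the difference is therefore bounded by

$$C\theta_0^2\Big(1+n_x+\sum_{y\sim x}\phi_y^2\Big)\le\frac{1+H(s)}2$$

for small enough $\theta_0$. It follows that, for every $\gamma>0$,

$$\mathrm{Re}(e^{\theta w}H(s)e^{-\theta w})\ge cn_x-C\ge\gamma w-C(1+\gamma^2).$$

Lemma 4 with $\gamma=\sqrt E$ and $\bar n\to\infty$ gives the second bound in Eq. (3), also for $H_K$.

## Appendix C: Details of the dressing transformation

We use the Lieb–Robinson bound [28] in the following form. Let a possibly time-dependent Hamiltonian have one term per site, of norm at most $j$ and supported within distance $r\ge1$ of that site. Drop all terms not contained within distance $\ell$ of the support of $O$. The Heisenberg evolution of $O$ over a time $\tau$ then changes by at most

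$$C\mathcal V^2\|O\|\exp\big(Cjr^d|\tau|-\ell/2r\big),\tag{C1}$$

whatever the local dimension.

*Truncated path.* Set $K_0=C\log^2\eta^{-1}$ and $p_x=\mathbf 1_{n_x\le K_0}$. A bar denotes the replacements $h_x\to p_xh_xp_x$ and $\phi_x\to p_x\phi_xp_x$. Define

$$e_x(s)=h_x-\frac s2\phi_x\sum_{y\sim x}\phi_y,\qquad\bar H(s)=\sum_x\bar e_x(s).$$

The barred terms have norm $O(K_0^2)$ and commute with every $\mathbf 1_{n_x\le K}$ for $K\ge K_0$. On the range of $\Pi_{K_0}$, the operator $\bar H(s)$ is the compression of $H(s)+E_0(s)$.

Equation (3) gives $\Pi_{K_0}\Omega_s\approx\Omega_s$. Since $H(s)\Omega_s=0$ and $\|\Pi_{K_0}H(s)(1-\Pi_{K_0})\|\le C\mathcal VK_0^2$, the energy of $\Pi_{K_0}\Omega_s$ is negligible. Lemma 3(a) and the min-max principle then show that $\bar H(s)$ has, on this range, a unique real ground state $\bar\Omega_s\approx\Omega_s$. Its energy is $\approx E_0(s)$ and its gap is at least $\Delta/2$.

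The state $\bar\Omega_0$ is a product. Write it as $\bigotimes_x\mathsf r_x|{\rm vac}\rangle$, where the single-site unitary $\mathsf r_x$ is the identity above level $K_0$.

*Continuation.* Let $\varrho(\tau)$ be a normalized Gaussian of width $C\sqrt{\log\eta^{-1}}$, chosen so that $\hat\varrho(\omega)\le\eta$ for $|\omega|\ge\Delta/2$. The odd function $W(\tau)=\mathrm{sgn}(\tau)\int_{|\tau|}^\infty\varrho$ satisfies

$$\int d\tau\,W(\tau)e^{i\omega\tau}=i\,\frac{1-\hat\varrho(\omega)}\omega .$$

Define

$$D_x(s)=\int d\tau\,W(\tau)\,e^{i\bar H(s)\tau}\,\partial_s\bar e_x\,e^{-i\bar H(s)\tau},\qquad\tilde e_x=\int d\tau\,\varrho(\tau)\,e^{i\bar H(1)\tau}\,\bar e_x(1)\,e^{-i\bar H(1)\tau}.$$

First-order perturbation theory and the gap give

$$\partial_s\bar\Omega_s\approx i\sum_xD_x(s)\bar\Omega_s .$$

Moreover $\sum_x\tilde e_x=\bar H(1)$, and the gap and translation invariance give $\tilde e_x\bar\Omega_1\approx(E_0(1)/\mathcal V)\bar\Omega_1$.

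Now cut the integrals at $|\tau|=C\log\eta^{-1}$, and keep in $\bar H$ only the terms within distance $r_1$ of $x$. By Eq. (C1), the changes are negligible for some $r_1=\mathrm{poly}\log\eta^{-1}$. From here on, $D_x$ and $\tilde e_x$ denote these local operators. Set

$$U=\mathcal T\exp\Big(i\int_0^1ds\sum_xD_x(s)\Big)\bigotimes_x\mathsf r_x .$$

Then $U|{\rm vac}\rangle\approx\bar\Omega_1\approx\Omega$. Define $U_x$ by keeping only the $D_y$ and $\mathsf r_y$ supported in $B_x$.

Since $\|D_y\|\le\mathrm{poly}\log\eta^{-1}$, Eq. (C1) supplies a radius $R=\mathrm{poly}\log\eta^{-1}$ for which Lemma 1(b) holds. It holds even for $O$ supported within distance $r_1$ of $x$. This proves parts (a) and (b).

*Local terms.* At $s=1$ and on the range of $\Pi_K$, put

$$k_x=\Pi_K(e_x-\bar e_x+\tilde e_x)\Pi_K .$$

Then $\|k_x\|\le CK^2$ and $\sum_xk_x\approx H_K+E_0(1)$. Only the low cutoff $K_0$ enters the filtering, so the range of $k_x$ does not depend on $K$.

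The vector $(e_x-\bar e_x)\bar\Omega_1=(1-\Pi_{K_0})e_x\bar\Omega_1$ is negligible. Indeed, it involves only the components of $\bar\Omega_1\approx\Omega$ with some occupation above $K_0-4$. Hence $k'_x=U_x^\dagger k_xU_x$ satisfies

$$k'_x|{\rm vac}\rangle\approx(E_0(1)/\mathcal V)|{\rm vac}\rangle .$$

Let $\langle k'_x\rangle_0$ be its expectation in $|{\rm vac}\rangle$, and define

$$g_x=Q_x\big(k'_x-\langle k'_x\rangle_0\big)Q_x .$$

On $B_x$, the operator $1-Q_x$ is the rank-one projector onto the empty ball. The blocks removed by the two factors $Q_x$ are therefore negligible, and $g_x\approx U^\dagger k_xU-E_0(1)/\mathcal V$. Summing over $x$ proves part (c).

*Circuits.* The single-site factors of $\Pi_Ke_x\Pi_K$ and $\bar e_x$ are explicit banded matrices of size at most $K+1$. They have block encodings with $\tilde O(K)$ and $\tilde O(1)$ gates, respectively.

The evolutions inside $D_x$ and $\tilde e_x$ involve $\tilde O(1)$ sites, norms and times, so they cost $\tilde O(1)$ gates [21]. We implement each integral by a superposition over a grid of $\mathrm{poly}(\eta^{-1})$ times, with a controlled rotation for the weight. This also takes $\tilde O(1)$ gates.

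The generator of $U_x$ and its $s$-derivative have norm $\tilde O(1)$. The truncated Dyson series [29] therefore implements $U_x$ with $\tilde O(1)$ gates.

The number $\langle k'_x\rangle_0$ need not be computed. Applying the block encoding of $k'_x$ to an empty scratch patch, whose qubits are treated as ancillas, block encodes this scalar. Products and linear combinations now give $g_x$ with normalization $\tilde O(K^2)$, which proves part (d). ∎

## Appendix D: Details of the number–energy bound

Write $\psi=f\Omega$, so that $\langle\psi|H|\psi\rangle=\frac12\int|\nabla f|^2d\mu$. Fix $x$, and abbreviate $A=A_x$ and $B=B_x$. Let $B^+$ be the concentric ball of radius $R+\ell$, with $\ell=C\log(\mathcal V/\delta)$. We show that $A$ nearly annihilates the vacuum even after conditioning on the field outside $B^+$, and then use Lemma 3(d).

*Conditioning outside $B$.* For a field configuration $w$ outside $B$, define

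$$\omega_w=\frac{\Omega(\cdot,w)}{\|\Omega(\cdot,w)\|}\in L^2(\mathbb R^B),\qquad\Theta(w)=\|A\omega_w\|^2 .$$

Then $\int\Theta\,d\mu=\|A\Omega\|^2\le\delta^2$. For $y\notin B$,

$$\partial_y\omega_w=\tfrac12\big(\partial_y\log\mu-\mathbb E[\partial_y\log\mu\mid w]\big)\omega_w .$$

Lemma 3(c) gives $\mathrm{Lip}_z(\partial_y\log\mu)\le\kappa_{zy}$ for $z\ne y$. It also shows that Eq. (A1) applies to all conditional measures. With Lemma 3(b), we find

$$|\partial_y\Theta|\le2\|\partial_y\omega_w\|=\mathrm{Var}(\partial_y\log\mu\mid w)^{1/2}\le C\sum_{z\in B}\kappa_{zy}.\tag{D1}$$

*Conditioning outside $B^+$.* Let $v$ be the field outside $B^+$, and set $\bar\Theta(v)=\mathbb E[\Theta\mid v]$. For $y\notin B^+$,

$$\partial_y\bar\Theta=\mathbb E[\partial_y\Theta\mid v]+\mathrm{Cov}(\Theta,\partial_y\log\mu\mid v).$$

Equations (D1) and (A1), Lemma 3 and the triangle inequality give

$$|\partial_y\bar\Theta|\le C\sum_{z\in B}\Big(\kappa_{zy}+\sum_{z',z''}\kappa_{zz'}\kappa_{z'z''}\kappa_{z''y}\Big)\le C\mathcal V^3e^{-\ell/\xi}\le\frac{\delta^2}{\mathcal V}.$$

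Compare $v$ with an independent sample from $\mu$, and average over that sample. Since $\int\bar\Theta\,d\mu\le\delta^2$ and $\int|\phi_y|\,d\mu\le C$, we obtain, for every $v$,

$$\bar\Theta(v)\le C\delta^2+\frac{\delta^2}{\mathcal V}\sum_{y\notin B^+}|v_y| .\tag{D2}$$

*The local cost of an excitation.* Let $\bar f=\mathbb E[f\mid v]$. This function depends only on fields outside $B^+$, so it commutes with $A$. Jensen's inequality, Eq. (D2) and the bound $|\phi_y|\le C(1+H)$ from Eq. (3) give

$$\|A\bar f\Omega\|^2=\int|\bar f|^2\bar\Theta\,d\mu\le\int|f|^2\bar\Theta\,d\mu\le C\delta^2\langle\psi|1+H|\psi\rangle .$$

By Lemma 3(d),

$$\|A(f-\bar f)\Omega\|^2\le\int|f-\bar f|^2d\mu\le C\sum_{y\in B^+}\int|\partial_yf|^2d\mu .$$

The quantity $\|A\psi\|^2$ is at most twice the sum of these two bounds. Now sum over $x$. Each $y$ lies in at most $C(R+\ell)^d$ of the balls $B^+$, which yields Eq. (5). ∎

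## Appendix E: Details of the truncation errors

**Lemma 5.** *Let $H_2=\Pi H_1\Pi$ act on the range of a finite-rank projector $\Pi$, which lies in the domain of $H_1$. Let $P^{(i)}$ project onto energies of $H_i$ at most $2E$. Suppose that*

$$\|(1-\Pi)P^{(1)}\|,\quad\|\Pi H_1(1-\Pi)P^{(1)}\|,\quad\|(1-\Pi)H_1P^{(2)}\|\ \le\ \delta .$$

*Then $\|F_t(H_1)-F_t(H_2)\Pi\|\le C\sqrt{\delta(1+|t|)}$.*

*Proof.* Duhamel's formula gives, for $i=1,2$,

$$\|(e^{-iH_1\tau}-e^{-iH_2\tau}\Pi)P^{(i)}\|\le\delta(1+|\tau|).$$

Set $X=F_t(H_1)$ and $Y=F_t(H_2)\Pi$. Integrating against the Fourier transform of $F_t$ shows that $\|(X-Y)P^{(i)}\|\le C\delta(1+|t|)$. Since $X^\dagger=P^{(1)}X^\dagger$ and $Y^\dagger=P^{(2)}Y^\dagger$,

$$(X-Y)(X-Y)^\dagger=(X-Y)P^{(1)}X^\dagger-(X-Y)P^{(2)}Y^\dagger .$$

Both $X$ and $Y$ have norm at most one, so the claim follows. ∎

*Occupation cutoff.* Take $H_1=H$ and $\Pi=\Pi_K$. The off-diagonal block of $H$ has norm $O(\mathcal VK^2)$, and $H$ changes each occupation by at most four. By Eq. (3) and our choice of $K$, the norms $\|(1-\Pi_{K-4})P^{(i)}\|$ are negligible. Lemma 5 gives

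$$F_t(H)\approx F_t(H_K)\Pi_K .\tag{E1}$$

*Dressing.* Equation (4), Duhamel's formula and the same Fourier representation give

$$F_t(H_K)\approx UF_t(H_{\rm dr})U^\dagger .\tag{E2}$$

*Number of registers.* Only the part of $N$ inside $B_x$ fails to commute with $g_x$, and its spectrum lies in $[0,b]$. The $k$-fold commutator of $N$ with $g_x$ therefore has norm at most $b^kJ$, and it is still sandwiched between two factors $Q_x$. For $0\le\theta\le1/b$,

$$\mathrm{Re}(e^{\theta N}g_xe^{-\theta N})\ge g_x-J(\cosh\theta b-1)Q_x\ge g_x-J\theta^2b^2Q_x .$$

Sum over $x$, using $\sum_xQ_x\le bN$ and Eq. (6). For $\theta\le\theta_1=(2\alpha Jb^3)^{-1/2}$, we get

$$\mathrm{Re}(e^{\theta N}H_{\rm dr}e^{-\theta N})\ge\frac N{2\alpha}-2 .$$

Apply Lemma 4 with $w=\theta_1N$, $\gamma=1/(2\alpha\theta_1)$ and $\Gamma=2$, to both $H_1=H_{\rm dr}$ and $H_2=H_{\rm reg}$. With $M$ from Eq. (7),

$$\|\mathbf 1_{N>M-b}P^{(i)}\|\le e^{-\theta_1[M-b-4\alpha(E+1)]}\le\eta .$$

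The operator $H_{\rm dr}$ has norm at most $\mathcal VJ$ and changes $N$ by at most $b$. Lemma 5 therefore applies with $\Pi=\Pi^M$ and gives

$$F_t(H_{\rm dr})\approx F_t(H_{\rm reg})\Pi^M .\tag{E3}$$

Since $U$ commutes with $\Pi_K$, Eqs. (E1)–(E3) combine to $F_t(H)\approx\mathcal IF_t(H_{\rm reg})\mathcal I^\dagger$. This is Eq. (2), and it completes the proof of the theorem. ∎
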